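\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\qed{\quad \vrule height7.5pt width4.17pt depth0pt}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp existence conditions for the heat equation with
time-independent stable L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the heat equation with a time-independent, one-sided
$p$-stable potential has a solution. For $1<p<2$, with the Skorokhod product,
Mueller, Mytnik and Stan constructed a solution when $p<1+2/d$. We show that
an integrable solution exists if and only if $p(d-2)<d$, and that it is
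unique. We also find the growth rate of the terms in their series. The series
converges only for short times when $p=1+2/d$, and never when $p>1+2/d$, so
our solution has to be built in another way. For $p<1$, we prove that their
sufficient condition is necessary.
\end{abstract}

\section{Introduction}

The aim of this paper is to find exactly the dimensions $d$ and indices $p$
for which one can solve
\begin{equation}
\label{eq-diamond}
\frac{\partial u}{\partial t}=\Delta u+u\diamond\dot L(x),
\qquad u(0,x)=u_0(x),
\end{equation}
on a bounded domain $D\subset\R^d$ with Dirichlet boundary conditions. The
potential $\dot L$ is a stable noise of index $p\in(1,2)$, and $\diamond$ is
the Skorokhod (or Wick) product.
\begin{assumption}
The noise does not depend on time, and all of its jumps are positive.
\end{assumption}
One may picture a Brownian particle which collects the atoms of $\dot L$.
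Under the product $\diamond$, it may collect each atom only once. For $p<1$
we consider
\begin{equation}
\label{eq-star}
\frac{\partial u}{\partial t}=\Delta u+u\star\dot L(x),
\qquad u(0,x)=u_0(x),
\end{equation}
where the particle is only forbidden to collect the same atom twice in a row.

Both equations were introduced by Mueller, Mytnik and Stan \cite{mms}, who
solved them by a series of multiple stochastic integrals. They solved
(\ref{eq-diamond}) for $1\le p<1+2/d$. They solved (\ref{eq-star}) for
$d\le4$, and for $d\ge5$ with $p<1/2+1/(d-2)$, and left open whether this
condition is optimal. To our knowledge, neither range has been improved.

Much more is known when the noise is white in both time and space. There the
exact threshold is $1+2/d$, by Berger and Lacoin \cite{bl}; see also Berger,
Chong and Lacoin \cite{bcl}. Gomez \cite{go} gives a general criterion for the
convergence of series of multiple stable integrals. Balan and Wang \cite{bw}
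treat time-independent L\'evy noise of finite variance, again by a convergent
series. We will see that no criterion for convergence of the series can reach
past $1+2/d$ for (\ref{eq-diamond}).

For time-independent Gaussian white noise in the plane, Hu \cite{hu} showed
that the series converges in $\mathbf L^2$ for a short time. Quastel,
Ram\'{\i}rez and Vir\'ag \cite{qrv} continued this solution to all times in
$\mathbf L^1$. They define the Skorokhod integral by duality, identify the
solution with the density of a randomly shifted noise as in Shamov \cite{sh},
and estimate it after discarding an unlikely set of Brownian paths. We borrow
all three ideas. Li, Song, Wei and Zhang \cite{lswz} used the same framework
for another Gaussian equation, whose solution has no moment of order above
one.

For a Poisson noise, the role of the shift is played by extra atoms planted
along a Brownian path. This is the size-biasing device known from directed
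polymers, and we combine it with the removal of small atoms, as in \cite{bl}.
It turns out that (\ref{eq-diamond}) can be solved exactly when the noise with
planted atoms is absolutely continuous with respect to the original noise. The
main new estimate is Lemma \ref{lem-kernel}, which gives absolute continuity
whenever $p(d-2)<d$. In all other cases, the planted atoms form clusters which
the original noise does not have.

\section{Theorems}

The precise definitions are in Sections \ref{sec-basic}--\ref{sec-frame}. The
initial function $u_0$ is Borel and bounded, and we normalize it so that
$|u_0|\le1$. We call $u_0$ \emph{positive} if $u_0\ge0$ and $u_0$ is not
almost everywhere zero. We write $u_n$, $n\geq1$, for the term of order $n$ in
the series of \cite{mms}, and $u^\eps$ for the sum of that series when the
atoms of mass at most $\eps$, and their compensator, are removed from the
noise. Let $\mathcal A_K$ be the event that no atom has mass above $K$.

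\begin{theorem}
\label{t1}
Let $0<p<1$. If $2p(d-2)<d$, then (\ref{eq-star}) has a series solution for
all times. Suppose instead that $2p(d-2)\ge d$, that is,
\[
d\ge5\quad\mbox{and}\quad p\ge\frac12+\frac1{d-2}.
\]
If $u_0$ is positive, then almost surely $\sum_nu_n(t,x)=\infty$ for all $t>0$
and $x\in D$.
\end{theorem}

The first assertion is Theorem 1 of \cite{mms}, of which we give a short
proof. The second is new. Our main result is the following.

\begin{theorem}
\label{t2}
Let $1<p<2$.
\begin{enumerate}
\item[(a)] If $p(d-2)<d$, then (\ref{eq-diamond}) has a unique solution $u$,
defined for all times. For each $(t,x)$, we have $u^{1/k}(t,x)\to u(t,x)$
almost surely and in $\mathbf L^1(\Omega)$ as $k\to\infty$. Wherever the
series of \cite{mms} converges in $\mathbf L^1(\Omega)$, its sum is $u(t,x)$.
\item[(b)] If $p(d-2)<d$ and $u_0$ is positive, then $u(t,x)>0$ almost surely.
If also $p>1+2/d$, then $E[u(t,x)^q\one_{\mathcal A_K}]=\infty$ for all $q>1$
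and $K>0$.
\item[(c)] If $p(d-2)\ge d$, then (\ref{eq-diamond}) has no solution on any
interval $(0,T]$, unless $u_0=0$ almost everywhere. For each $(t,x)$, both
$u^{1/k}(t,x)$ and $\int_D|u^{1/k}(t,z)|dz$ tend to $0$ almost surely.
\end{enumerate}
\end{theorem}

The last theorem shows how far the series itself can go.

\begin{theorem}
\label{t3}
Let $1<p<2$ and $p(d-2)<d$, and set
\[
a=\frac{d-p(d-2)}{2p}>0,\qquad b=\frac{d(p-1)-2}{2p}.
\]
There are constants $c_*,C_*>0$, depending only on $d$ and the L\'evy measure,
such that for all $t>0$, $x\in D$ and $n\ge1$,
\begin{equation}
\label{upper}
E|u_n(t,x)|\le(C_*t^an^b)^n,
\end{equation}
and, if $u_0$ is positive,
\begin{equation}
\label{lower}
\liminf_{n\to\infty}n^{-b}|u_n(t,x)|^{1/n}\ge c_*t^a\qquad\mbox{almost surely.}
\end{equation}
In particular, if $p=1+2/d$, the series converges almost surely and in
$\mathbf L^1(\Omega)$ for $t<C_*^{-1/a}$. For positive $u_0$, we have
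$|u_n(t,x)|\to\infty$ almost surely if $p=1+2/d$ and $t>c_*^{-1/a}$, or if
$p>1+2/d$ and $t>0$.
\end{theorem}

\textbf{Remarks:}
\begin{enumerate}
\item For $d\le4$, Theorem \ref{t2}(a) covers every $p\in(1,2)$, whereas
\cite{mms} needs $p<5/3$ for $d=3$ and $p<3/2$ for $d=4$. For $d\ge5$, it
replaces $1+2/d$ by the optimal value $1+2/(d-2)$. We omit $p=1$, where
\cite{mms} already allows every dimension.
\item If $p(d-2)\ge d$ and $u_0$ is positive, even $u_1$ is undefined; see
Section \ref{sec-series}. So for $1<p<2$ and positive $u_0$, a series solution
exists for a short time if and only if $p\le1+2/d$, and for all times if and
only if $p<1+2/d$. We do not identify the exact time at which the series stops
converging when $p=1+2/d$.
\item At $p=2$, our condition reads $d\le3$. The key estimate also applies to
Gaussian white noise in these dimensions; see the remark in Section
\ref{sec-exist}.
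\end{enumerate}

\section{Basic Definitions}
\label{sec-basic}

The set $D$ is open, bounded and connected, and $U(x,r)$ is the open ball with
center $x$ and radius $r$. Constants $c,C$ without subscripts are positive and
may differ between occurrences.

Let $G(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, and let $G(t,x,z)\le G(t,x-z)$ be
the Dirichlet heat kernel of $D$. Put $v(t,x)=\int_DG(t,x,z)u_0(z)dz$. If
$u_0$ is positive, then $v$ is continuous and strictly positive on
$(0,\infty)\times D$. Under $\bP_x$, let $B$ be Brownian motion with generator
$\Delta$, started at $x$, and let $\tau$ be its exit time from $D$. When $t$
is fixed, we write
\[
\chi=u_0(B_t)\one(\tau>t),\qquad \ell(dz)=\int_0^t\delta_{B_s}(dz)\,ds .
\]

There are constants $c_0,c_1>0$, depending only on $d$, with the following
properties. If $U(x,2r)\subset D$, then
\begin{equation}
\label{G-lower}
G(s,z,z')\ge c_0r^{-d}\quad\mbox{for }z,z'\in U(x,r),\ \ r^2/4\le s\le r^2/2,
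\end{equation}
by comparison with the heat kernel of $U(x,2r)$ and scaling. Also,
\begin{equation}
\label{confine}
\bP_x\big(B_s\in U(x,r)\mbox{ for all }s\le t\big)\ge e^{-c_1t/r^2},
\end{equation}
because the first eigenfunction of a ball is largest at the center.

Let $g_\lambda(z)=\int_0^\infty e^{-\lambda s}G(s,z)ds$. By scaling and the
usual asymptotics of $g_1$ at $0$ and $\infty$,
\begin{equation}
\label{g-Lq}
g_\lambda(z)=\lambda^{d/2-1}g_1(\sqrt\lambda z),\qquad
\int_{\R^d}\big(e^{|z|/2}g_1(z)\big)^qdz<\infty
\end{equation}
for every $q>0$ with $q(d-2)<d$. For $\beta>\max(d-2,0)$, the bound
$G(s,z)\le Cs^{(\beta-d)/2}|z|^{-\beta}$ gives
\begin{equation}
\label{g-power}
g_\lambda(z)\le C\lambda^{-(\beta+2-d)/2}|z|^{-\beta}.
\end{equation}

We now define the kernels of the series. Let $f_0=v(t,x)$. With $z_0=x$ and
$s_0=0$, let
\[
f_n(z_1,\dots,z_n)=\int_{0<s_1<\dots<s_n<t}
v(t-s_n,z_n)\prod_{i=1}^nG(s_i-s_{i-1},z_{i-1},z_i)\,ds .
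\]
We suppress the dependence on $(t,x)$. Then $\|f_n\|_1\le t^n/n!$, and for
every $\lambda>0$,
\begin{equation}
\label{f-bound}
|f_n(z)|\le e^{\lambda t}\prod_{i=1}^ng_\lambda(z_i-z_{i-1}).
\end{equation}
Ordering the times and using the Markov property, we get Kac's formula
\begin{equation}
\label{kac}
\bE_x\big[\chi\,\ell^{\otimes n}(dz)\big]
=\sum_\sigma f_n(z_{\sigma(1)},\dots,z_{\sigma(n)})\,dz,
\end{equation}
where $\sigma$ runs over the permutations of $1,\dots,n$.

\section{The Noise}

Let $\nu(dy)=c_py^{-1-p}dy$, where $c_p>0$. Let $\Omega$ be the space of point
measures $Y=\sum_i\delta_{(x_i,y_i)}$ on $D\times(0,\infty)$ which have
finitely many points with $y_i>\eps$, for each $\eps>0$. We call $(x_i,y_i)$
an atom with location $x_i$ and mass $y_i$. Under $P$, the measure $Y$ is
Poisson with intensity $dz\,\nu(dy)$. Note that $P(\mathcal A_K)\to1$ as
$K\to\infty$. We will often use the Mecke formula \cite[Chapter 4]{lp}: for
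nonnegative or integrable $\Phi$,
\[
E\sum_i\Phi\big(x_i,y_i,Y-\delta_{(x_i,y_i)}\big)
=\int_D\int_0^\infty E[\Phi(z,y,Y)]\,\nu(dy)dz .
\]

For $p<1$, the noise is the finite measure $L=\sum_iy_i\delta_{x_i}$. For
$p>1$, let $\kappa_\eps=\int_\eps^\infty y\,\nu(dy)=c_p\eps^{1-p}/(p-1)$, and
for $0<\eps<K\le\infty$ let
\[
L_{\eps,K}(dz)=\sum_{\eps<y_i\le K}y_i\delta_{x_i}(dz)
-(\kappa_\eps-\kappa_K)dz .
\]
The noise $L$ is the limit of $L_{\eps,\infty}$ as $\eps\to0$.

Let $\mathcal F_\eps$ be generated by the atoms of mass above $\eps$. A
\emph{test functional} is a bounded function $F$ on $\Omega$ which is
$\mathcal F_\eps$-measurable for some $\eps>0$. We put
\[
\nabla_{z,y}F(Y)=F(Y+\delta_{(z,y)})-F(Y).
\]
This is again $\mathcal F_\eps$-measurable, and it vanishes for $y\le\eps$.
The basic examples are
\[
F_\phi=\prod_i\big(1+\phi(x_i,y_i)\big),
\]
where $-1\le\phi\le0$ and $\phi(z,y)=0$ for $y\le\eps$. These are closed under
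products and generate $\mathcal F_\eps$, so they determine finite signed
measures on $\mathcal F_\eps$. As $\eps$ varies, they determine finite signed
measures on $\Omega$.

\section{Multiple Stochastic Integrals}

For $p<1$, following \cite{mms}, let
\[
J_n(f)=\sum f(x_{i_1},\dots,x_{i_n})\,y_{i_1}\cdots y_{i_n},
\]
summed over all $(i_1,\dots,i_n)$ with $i_k\ne i_{k+1}$ for $1\le k<n$.

In the rest of this section, $1<p<q\le2$. For $0<\eps<K\le\infty$ and
$f\in\mathbf L^1(D^n)$, let $I_n^{\eps,K}(f)$ be the integral of $f$ against
$L_{\eps,K}^{\otimes n}$ over the $n$-tuples of distinct points. On that set,
the mean of $|L_{\eps,K}|^{\otimes n}$ is at most $(2\kappa_\eps)^ndz$, by the
Mecke formula. Hence
\begin{equation}
\label{L1}
E|I_n^{\eps,K}(f)|\le(2\kappa_\eps)^n\|f\|_1 .
\end{equation}
The next lemma is Lemma 3 of \cite{mms}, with the dependence on $K$ made
explicit.

\begin{lemma}
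\label{lem-Lq}
There is a constant $C=C(p,q,c_p)$ such that for $K<\infty$,
\[
E|I_n^{\eps,K}(f)|^q\le(CK^{q-p})^n(n!)^{q-1}\|f\|_q^q .
\]
\end{lemma}

\textbf{Proof.} We recall the argument. Symmetrizing $f$ preserves the
integral and does not increase $\|f\|_q$. For symmetric $f$, use the first
coordinate of $z$ as time. Then $I_n^{\eps,K}(f)$ is $n!$ times an iterated
It\^o integral, over a set on which $|f|^q$ has integral $\|f\|_q^q/n!$. For
predictable $h$, the Burkholder--Davis--Gundy inequality and $q/2\le1$ give
\[
E\Big|\int h\,dL_{\eps,K}\Big|^q\le CE\sum_{y_i\le K}|h(x_i)|^qy_i^q
=CK^{q-p}\int_DE|h(z)|^qdz .
\]
Apply this $n$ times. \qed

Let $f\in\mathbf L^q(D^n)$ and $K<\infty$. As $\eps$ decreases,
$I_n^{\eps,K}(f)$ is a martingale which is bounded in $\mathbf L^q$. It
converges in $\mathbf L^q$ to a limit $I_n^{0,K}(f)$, which obeys the same
bound. To restore the large atoms, write
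$L_{\eps,\infty}=L_{\eps,K}+L_{K,\infty}$. The two parts are independent and
have no common atoms, so
\[
I_n^{\eps,\infty}(f)=\sum_{A\subset\{1,\dots,n\}}
I_{|A|}^{K,\infty}\Big(z_A\mapsto I_{n-|A|}^{\eps,K}\big(f(z_A,\cdot)\big)\Big),
\]
where $z_A=(z_i)_{i\in A}$. Apply (\ref{L1}) to the outer integral and Lemma
\ref{lem-Lq} to the inner one. By dominated convergence,
$I_n^{\eps,\infty}(f)$ converges in $\mathbf L^1$ as $\eps\to0$. The limit is
the multiple stable integral $I_n(f)=I_n^{0,\infty}(f)$. For every $K>0$ we
obtain
\begin{equation}
\label{mixed}
E|I_n(f)|\le C^n\sum_AK^{(1-p)|A|}\big(n^{1-1/q}K^{1-p/q}\big)^{n-|A|}\|f\|_A,
\end{equation}
where $\|f\|_A=\int\|f(z_A,\cdot)\|_q\,dz_A$.

\begin{lemma}
\label{lem-dual}
Let $0\le\eps<K\le\infty$. Let $f\in\mathbf L^1(D^{n+1})$, and if $\eps=0$
assume that $f\in\mathbf L^q(D^{n+1})$. For every test functional $F$,
\[
E\big[F\,I_{n+1}^{\eps,K}(f)\big]=\int_D\int_\eps^K
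E\big[I_n^{\eps,K}(f(\cdot,z))\,\nabla_{z,y}F\big]\,y\,\nu(dy)dz .
\]
\end{lemma}

\textbf{Proof.} Let $\eps>0$, and write $h(z,Y)=I_n^{\eps,K}(f(\cdot,z))$.
Then
\[
I_{n+1}^{\eps,K}(f)=\sum_{\eps<y_i\le K}y_i\,h\big(x_i,Y-\delta_{(x_i,y_i)}\big)
-(\kappa_\eps-\kappa_K)\int_Dh(z,Y)dz .
\]
Multiply by $F$ and use the Mecke formula. The case $\eps=0$ follows by
dominated convergence, since $\nabla_{z,y}F$ is bounded and vanishes for small
$y$. \qed

Since $\nabla_{z,y}F_\phi=\phi(z,y)F_\phi$, we can iterate the lemma. Put
$V_K(z)=\int_0^K\phi(z,y)y\,\nu(dy)$, which is a bounded function. If $\phi$
vanishes for $y\le\eps$, then
\begin{equation}
\label{exp-test}
E\big[F_\phi I_n^{\eps,K}(f)\big]=E[F_\phi]\int_{D^n}f(z)\prod_{i=1}^nV_K(z_i)\,dz .
\end{equation}

\section{A Framework for the Equation}
\label{sec-frame}

The mild form of (\ref{eq-diamond}) is
\begin{equation}
\label{mild}
u(t,x)=v(t,x)+\int_D\left(\int_0^tG(t-s,x,z)u(s,z)ds\right)\diamond L(dz),
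\end{equation}
and likewise for (\ref{eq-star}). In \cite{mms}, the products are defined by
\begin{equation}
\label{rule}
\int I_n(f(\cdot,z))\diamond L(dz)=I_{n+1}(f),\qquad
\int J_n(f(\cdot,z))\star L(dz)=J_{n+1}(f),
\end{equation}
and $u$ is sought as a sum of multiple integrals. Matching terms of equal
order in the mild equation determines these integrals, and leads to the
following notion.

\begin{definition}
For $n\ge1$, let $u_n(t,x)=J_n(f_n)$ if $p<1$, and $u_n(t,x)=I_n(f_n)$ if
$p>1$. A series solution exists on $(0,T]$ if, for all $t\le T$ and $x\in D$,
these terms are defined and $v(t,x)+\sum_{n\ge1}u_n(t,x)$ converges in
probability.
\end{definition}

Now let $p>1$. If $p(d-2)<d$, then (\ref{g-Lq}) and (\ref{f-bound}) show that
$f_n\in\mathbf L^q$ for some $q\in(p,2]$, so all the terms are defined.
Whether or not this holds, (\ref{L1}) allows us to define
\[
u^\eps(t,x)=\sum_{n\ge0}I_n^{\eps,\infty}(f_n),
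\]
since the $n$th term has $\mathbf L^1$ norm at most $(2\kappa_\eps t)^n/n!$.

Next we define $\diamond$ without reference to a series. This is the
Skorokhod integral for a Poisson measure, which goes back to Kabanov
\cite{ka}, taken in $\mathbf L^1$ as in \cite{qrv}.

\begin{definition}
Let $h\in\mathbf L^1(D\times\Omega)$ and $X\in\mathbf L^1(\Omega)$. We write
$X=\int_Dh(z)\diamond L(dz)$ if, for every test functional $F$,
\[
E[XF]=\int_D\int_0^\infty E\big[h(z)\nabla_{z,y}F\big]\,y\,\nu(dy)dz .
\]
\end{definition}

There is at most one such $X$. By Lemma \ref{lem-dual}, this integral obeys
the rule (\ref{rule}).

\begin{definition}
A solution of (\ref{eq-diamond}) on $(0,T]$ is a measurable function $u$ on
$(0,T]\times D\times\Omega$ such that $\sup_{t\le T,\,x\in D}E|u(t,x)|<\infty$
and (\ref{mild}) holds for every $t\le T$ and $x\in D$. Two solutions are
identified if they agree almost surely for each $(t,x)$.
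\end{definition}

We now plant the extra atoms. Let $\Pi=\sum_j\delta_{(s_j,y_j')}$ be a Poisson
measure on $(0,\infty)^2$ with intensity $ds\,y\nu(dy)$. Under $\bP_x$, take
$B$, $\Pi$ and $Y$ independent, with $Y$ of law $P$. Put
\[
Z_{s,t}=\sum_{s<s_j\le t}\delta_{(B_{s_j},\,y_j')},\qquad Z=Z_{0,t},
\]
and let $Z^K$ consist of the atoms of $Z$ with mass at most $K\le\infty$. On
$\{\tau>t\}$ we have $Y+Z\in\Omega$, and the exponential formula for $\Pi$
gives
\begin{equation}
\label{plant-exp}
\bE_x\big[F_\phi(Y+Z^K)\,\big|\,B\big]=E[F_\phi]\exp\Big(\int V_K\,d\ell\Big).
\end{equation}
Define a signed measure on $\Omega$, of total variation at most $1$, by
\[
Q_{t,x}(F)=\bE_x\big[\chi\,F(Y+Z)\big].
\]

\begin{lemma}
\label{lem-Q}
(i) On $\mathcal F_\eps$, the measure $Q_{t,x}$ has density $u^\eps(t,x)$ with
respect to $P$. If $p(d-2)<d$ and $v+\sum_nu_n$ converges in $\mathbf L^1$ at
$(t,x)$, then its sum is the density of $Q_{t,x}$ on $\Omega$.

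(ii) For every test functional $F$,
\begin{equation}
\label{weak}
\begin{split}
Q_{t,x}(F)={}&v(t,x)E[F]\\
&+\int_0^t\!\int_D\!\int_0^\infty G(t-s,x,z)\,Q_{s,z}(\nabla_{z,y}F)\,
y\,\nu(dy)\,dz\,ds .
\end{split}
\end{equation}
\end{lemma}

\textbf{Proof.} Suppose that $\phi$ vanishes for $y\le\eps$. By
(\ref{exp-test}), (\ref{kac}) and (\ref{plant-exp}),
\[
E[F_\phi u^\eps(t,x)]=E[F_\phi]\sum_{n\ge0}\frac1{n!}
\bE_x\Big[\chi\Big(\int V_\infty\,d\ell\Big)^n\Big]=Q_{t,x}(F_\phi).
\]
The same computation with $\eps=0$ completes the proof of (i).

Only finitely many planted atoms affect $F$. Adding them one at a time, the
latest first, we find that on $\{\tau>t\}$,
\[
F(Y+Z)-F(Y)=\sum_{s_j\le t}\nabla_{B_{s_j},y_j'}F(Y+Z_{s_j,t}).
\]
Multiply by $\chi$ and take expectations. By the Mecke formula for $\Pi$, the
right side gives
\[
\int_0^t\int_0^\infty\bE_x\big[\chi\,\nabla_{B_s,y}F(Y+Z_{s,t})\big]\,y\,\nu(dy)ds .
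\]
By the Markov property at time $s$, the expectation here equals
$\int_DG(s,x,z)Q_{t-s,z}(\nabla_{z,y}F)dz$. Replacing $s$ by $t-s$ gives
(\ref{weak}). \qed

\section{Proof of Theorem \ref{t1} ($p<1$)}

\subsection{Convergence}

Assume that $2p(d-2)<d$, and choose $q\in(2p,2]$ with $q(d-2)<d$. Define
\[
\Gamma_{ij}(\lambda)=\sqrt{y_iy_j}\,g_\lambda(x_i-x_j)\quad(i\ne j),\qquad
\xi_i=\sqrt{y_i}\,g_1(x-x_i),\qquad \eta_i=\sqrt{y_i},
\]
with $\Gamma_{ii}=0$. We have $\int_0^Ky^{q/2}\nu(dy)<\infty$. So by the Mecke
formula and (\ref{g-Lq}), the sums $\sum_{i,j}\Gamma_{ij}(1)^q$ and
$\sum_i\xi_i^q$ have finite mean on each $\mathcal A_K$. They are therefore
finite almost surely, as is $\sum_i\eta_i^2$. By dominated convergence, there
is a random $\lambda\ge1$ with $\sum_{i,j}\Gamma_{ij}(\lambda)^q\le2^{-q}$.
Since $q\le2$, the sequence $\xi$ is square summable and $\Gamma(\lambda)$ has
Hilbert--Schmidt norm at most $1/2$. By (\ref{f-bound}),
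\[
J_n(|f_n|)\le e^{\lambda t}\langle\xi,\Gamma(\lambda)^{n-1}\eta\rangle
\le e^{\lambda t}2^{1-n}\|\xi\|_2\|\eta\|_2 .
\]
Thus the series converges almost surely.

\subsection{Close pairs of atoms}

Assume that $2p(d-2)\ge d$ and that $u_0$ is positive. Fix a closed cube
$S\subset D$, and let $M=8/c_0$. For large $k$ and $r=2^{-k}$, choose at least
$cr^{-d}$ disjoint balls of radius $r$ in $S$, whose doubles lie in $D$. Call
such a ball \emph{rich} if it contains two atoms with masses in
$(Mr^{d-2},2Mr^{d-2}]$.

The number of these atoms in one ball is Poisson with mean $cr^{d-p(d-2)}$,
which tends to $0$. So a ball is rich with probability at least
$cr^{2d-2p(d-2)}\ge cr^d$. The balls are independent, so the probability that
some ball of generation $k$ is rich is bounded away from $0$. Different
generations use disjoint ranges of masses, and hence are independent. By the
Borel--Cantelli lemma, almost surely there are rich balls in infinitely many
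generations.

Fix such an outcome, and any $(t,x)$. Given a rich ball of small radius $r$,
let $n=\lfloor t/(2r^2)\rfloor$. In $J_n(f_n)$, keep only one term which
alternates between the two atoms. Restrict $s_1$ to $[t/4,t/2]$ and each later
increment $s_i-s_{i-1}$ to $[r^2/4,r^2/2]$. Then $s_n\le3t/4$, so
$G(s_1,x,\cdot)$ and $v(t-s_n,\cdot)$ are bounded below on $S$, uniformly in
$r$. By (\ref{G-lower}),
\[
u_n(t,x)\ge cr^{d-2}\Big(Mr^{d-2}\cdot c_0r^{-d}\cdot\frac{r^2}4\Big)^{n-1}
=cr^{d-2}2^{n-1}.
\]
This tends to infinity as $r\to0$. All terms of the series are nonnegative, so
Theorem \ref{t1} follows. \qed

\section{Proof of the existence part of Theorem \ref{t2} ($p>1$)}
\label{sec-exist}

\subsection{The kernels on a good set of paths}

By linearity we may assume that $0\le u_0\le1$. Fix $(t,x)$. Choose
$q\in(p,2]$ with $q(d-2)<d$, and let $\theta=q-1\in(0,1]$. Then
$\theta(d-2)<2$, so we can choose $\beta>\max(d-2,0)$ such that
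\[
\gamma:=\theta\beta<\min(2,d).
\]
Put $\delta=\theta(\beta+2-d)/2>0$, and
\[
H=\sup_{w\in\R^d}\int|z-w|^{-\gamma}\,\ell(dz).
\]
It is a standard fact that $H<\infty$ almost surely; a proof is in the
appendix. Fix $M>0$. By (\ref{kac}), the measure
$\bE_x[\chi\one(H\le M)\ell^{\otimes n}]$ has a symmetric density $\rho_n$,
and
\begin{equation}
\label{rho}
0\le\rho_n(z)\le\sum_\sigma f_n(z_{\sigma(1)},\dots,z_{\sigma(n)}).
\end{equation}

\begin{lemma}
\label{lem-kernel}
There is a constant $C$ such that for all $n\geq0$ and $\lambda,M>0$,
\[
\|\rho_n\|_q^q\le e^{\theta\lambda t}\,n!\,(CM\lambda^{-\delta})^n .
\]
\end{lemma}

\textbf{Proof.} Write $\rho_n^q=\rho_n\cdot\rho_n^\theta$. We drop the
restriction on the path in the second factor only. Since $\theta\le1$,
(\ref{rho}) and (\ref{f-bound}) give
\[
\rho_n(z)^\theta\le e^{\theta\lambda t}\sum_\sigma\prod_{i=1}^n
g_\lambda(z_{\sigma(i)}-z_{\sigma(i-1)})^\theta,
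\]
where $z_{\sigma(0)}=x$. Integrate against $\rho_n(z)dz$. By symmetry, all
permutations contribute equally, so
\[
\|\rho_n\|_q^q\le e^{\theta\lambda t}\,n!\;\bE_x\Big[\chi\one(H\le M)
\int\prod_{i=1}^ng_\lambda(z_i-z_{i-1})^\theta\,\ell^{\otimes n}(dz)\Big].
\]
On $\{H\le M\}$, (\ref{g-power}) gives
$\int g_\lambda(z-w)^\theta\ell(dz)\le CM\lambda^{-\delta}$ for every $w$. It
remains to integrate over $z_n,z_{n-1},\dots,z_1$ in this order. \qed

\subsection{Absolute continuity}

Let $K<\infty$. By Lemmas \ref{lem-Lq} and \ref{lem-kernel},
\begin{equation}
\label{geometric}
E\Big|\frac1{n!}I_n^{0,K}(\rho_n)\Big|^q
\le e^{\theta\lambda t}\big(CK^{q-p}M\lambda^{-\delta}\big)^n .
\end{equation}
Taking $\lambda$ large, we see that
\[
X_K=\sum_{n\ge0}\frac1{n!}I_n^{0,K}(\rho_n)
\]
converges in $\mathbf L^q(\Omega)$. By (\ref{exp-test}) and (\ref{plant-exp}),
\begin{equation}
\label{XK}
E[X_KF]=\bE_x\big[\chi\one(H\le M)F(Y+Z^K)\big]
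\end{equation}
for all $F=F_\phi$, and hence for all bounded measurable $F$.

Let $N\subset\Omega$ be a measurable set with $P(N)=0$. The right side of
(\ref{XK}) vanishes for $F=\one_N$. Therefore
\[
Q_{t,x}(N)\le\bP_x(H>M)+\bP_x(Z\ne Z^K)\le\bP_x(H>M)+t\kappa_K .
\]
Letting $M,K\to\infty$, we conclude that $Q_{t,x}\ll P$.

By Lemma \ref{lem-Q}(i) and martingale convergence, $u^{1/k}(t,x)$ tends to
$dQ_{t,x}/dP$ almost surely and in $\mathbf L^1$. Define
$u=\lim_ku^{1/k}$ where the limit exists, and $u=0$ elsewhere. Then $u$ is
jointly measurable, $E|u(t,x)|\le1$, and $E[u(t,x)F]=Q_{t,x}(F)$. By Fubini's
theorem, (\ref{weak}) says exactly that $u$ satisfies (\ref{mild}). Agreement
with the series is also contained in Lemma \ref{lem-Q}(i). This proves part
(a), except for uniqueness, which is proved in Section \ref{sec-unique}.

\medskip

\textbf{Remark.} Lemma \ref{lem-kernel} does not involve the noise, and for
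$d\le3$ it holds with $q=2$. Thus $\sum_n\|\rho_n\|_2^2/n!<\infty$. Let
$\dot W$ be Gaussian white noise on $D$. The sum of the multiple Wiener
integrals of $\rho_n/n!$ converges in $\mathbf L^2$. Testing against
$e^{iW(\phi)}$ shows that it is the density of the law of $\dot W+\ell$,
weighted by $\chi\one(H\le M)$. Taking $u_0=1$ and $M\to\infty$, we find that
on $\{\tau>t\}$ the law of $\dot W+\ell$ is absolutely continuous with respect
to that of $\dot W$. For planar Brownian bridges, this is the shift
representation of \cite{qrv}, where it was not expected to extend to $d=3$.

\subsection{Positivity and moments}

We prove part (b). Let $u_0$ be positive, and take $M$ so large that
$\rho_0>0$. The event $Z=Z^K$ has probability $e^{-t\kappa_K}$ and is
independent of $(B,Y,Z^K)$. So (\ref{XK}) gives
$u(t,x)\ge e^{-t\kappa_K}X_K$ almost surely. By (\ref{geometric}),
$X_K\to\rho_0$ in $\mathbf L^q$ as $K\to0$. Hence $u(t,x)>0$ almost surely.

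Now let $p>1+2/d$, and suppose that $u(t,x)\one_{\mathcal A_K}\in\mathbf L^q$
for some $q>1$ and $K>0$. Let $q'$ be the conjugate exponent. Let $h=Rr^d$,
where $R$ will be fixed below and $r$ is so small that $2h\le K$ and
$U(x,2r)\subset D$. Let $N$ be the number of atoms in $U(x,r)\times(h,2h]$.
Under $P$, it is Poisson with mean $cr^dh^{-p}=ch^{1-p}/R$. By H\"older's
inequality,
\[
Q_{t,x}(2^N\one_{\mathcal A_K})\le C\|2^N\|_{q'}\le C\exp(Ch^{1-p}/R).
\]
For a lower bound, keep only the paths which stay in $U(x,r)$ until time
$t/2$. Given such a path, the number of planted atoms counted by $N$ is
Poisson with mean at least $ch^{1-p}$. Independently, $Y+Z$ has no atom above
$K$ with probability $P(\mathcal A_K)e^{-t\kappa_K}$. Since $v(t/2,\cdot)$ is
bounded below near $x$, the Markov property and (\ref{confine}) give
\[
Q_{t,x}(2^N\one_{\mathcal A_K})\ge c\exp\big(ch^{1-p}-c_1t/r^2\big).
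\]
The constants do not depend on $R$ or on small $r$. Since $d(p-1)>2$, we have
$r^2h^{1-p}\to\infty$ as $r\to0$. For large $R$, the two bounds contradict
each other in this limit. \qed

\section{Proof of the nonexistence part of Theorem \ref{t2}}

Assume that $p(d-2)\ge d$. Equivalently, $d(p-1)/p\ge2$.

\begin{lemma}
\label{lem-singular}
There is an event $S\subset\Omega$ with $P(S)=0$ such that, for all $t>0$ and
$x\in D$, we have $Y+Z\in S$ almost surely on $\{\tau>t\}$.
\end{lemma}

\textbf{Proof.} Let $r=2^{-k}$ and $m=\lceil\alpha k\rceil$, where $\alpha>0$
will be chosen below. Call an atom \emph{heavy} if its mass exceeds
$h=r^{d/p}$. Let $S_k$ be the event that some ball of radius $r$ contains at
least $m$ heavy atoms, and let $S=\limsup_kS_k$.

There is a family of at most $Cr^{-d}$ balls of radius $2r$ such that every
ball of radius $r$ which meets $D$ lies in one of them. Under $P$, the number
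of heavy atoms in each is Poisson with mean at most $Cr^dh^{-p}=C$. Hence
\[
P(S_k)\le C2^{kd}\,\frac{C^m}{m!}.
\]
This is summable for every $\alpha>0$, so $P(S)=0$.

Heavy atoms are planted at rate $\kappa_h=cr^{-d(p-1)/p}\ge cr^{-2}$. Take
$\lfloor t/(mr^2)\rfloor$ disjoint intervals of length $mr^2$ in $[0,t]$. Call
an interval \emph{successful} if $B$ stays in the ball of radius $r$ around
its position at the left endpoint, and a heavy atom is planted during each of
the $m$ consecutive subintervals of length $r^2$. These events are
independent. By (\ref{confine}), each has probability at least
\[
e^{-c_1m}(1-e^{-c})^m=e^{-c_2m},
\]
where $c_2$ depends only on $d$ and $\nu$. Choose $\alpha=(\log2)/c_2$, so
that $e^{-c_2m}\ge c2^{-k}$. For large $k$, the probability that no interval
is successful is then at most $\exp(-ct2^k/k)$, which is summable. On
$\{\tau>t\}$, one successful interval implies that $Y+Z\in S_k$. \qed

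First take $u_0=1$. By the lemma, the finite measures $Q_{t,x}$ and
$\int_DQ_{t,z}dz$ are singular with respect to $P$. So their densities on
$\mathcal F_{1/k}$, which are $u^{1/k}(t,x)$ and $\int_Du^{1/k}(t,z)dz$, tend
to $0$ almost surely. For general $u_0$, the measure $|Q_{t,x}|$ and the
function $|u^{1/k}|$ are dominated by those for $u_0=1$. This proves the
convergence statements of part (c).

If $u$ is a solution on $(0,T]$, then Lemma \ref{lem-unique} below shows that
$Q_{t,x}\ll P$. Being also singular, $Q_{t,x}$ is zero. Hence
$v(t,x)=Q_{t,x}(\Omega)=0$ for all $t\le T$ and $x\in D$, and so $u_0=0$
almost everywhere. \qed

\section{Proof of Theorem \ref{t3}}
\label{sec-series}

In this section, $c$ and $C$ depend only on $d$ and $\nu$. Both bounds come
from the same length and mass scales,
\[
r=\sqrt{t/n},\qquad K=(r^d/n)^{1/p}.
\]
A ball of radius $r$ holds about $n$ atoms of mass about $K$, and a Brownian
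particle has time to cross it about $n$ times. Note that
\begin{equation}
\label{scales}
nr^{2-d}K=r^2K^{1-p}=t^an^b .
\end{equation}

\subsection{The upper bound}

Fix $q\in(p,2]$ with $q(d-2)<d$. Let $q'$ be the conjugate exponent, and let
$\lambda=r^{-2}$. For $A=\{i_1<\dots<i_k\}$, put $i_0=0$ and
\[
w(z_A)=\prod_{j=1}^ke^{|z_{i_j}-z_{i_{j-1}}|/(2r)}
\le\prod_{i=1}^ne^{|z_i-z_{i-1}|/(2r)} .
\]
By (\ref{f-bound}) and (\ref{g-Lq}), $\|wf_n\|_q\le e^n(Cr^{2-d/q'})^n$. The
norm of $1/w$ in $\mathbf L^{q'}(dz_A)$ is at most $(Cr^{d/q'})^{|A|}$. So
H\"older's inequality in the variables $z_A$ gives
\[
\|f_n\|_A\le C^nr^{2n}r^{-(n-|A|)d/q'} .
\]
Insert this in (\ref{mixed}). By the choice of $K$, we have
$(n/r^d)^{1/q'}K^{1-p/q}=K^{1-p}$. So each of the $2^n$ terms is at most
$(Cr^2K^{1-p})^n$, and (\ref{upper}) follows from (\ref{scales}).

\subsection{The lower bound}

The noise is compensated, so we must rule out cancellation.

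\begin{lemma}
\label{lem-anti}
Let $\xi_1,\dots,\xi_n$ be independent, with densities bounded by $1/\eta$.
Let $R$ be a real polynomial in $\xi_1,\dots,\xi_n$ of degree at most one in
each variable, in which $\xi_1\cdots\xi_n$ has coefficient $\alpha\ne0$. Then
\[
P\big(|R|<|\alpha|(\eta/100)^n\big)\le2^{-n}.
\]
\end{lemma}

\textbf{Proof.} For every real $s$, splitting according to whether
$|\xi_i-s|>\eta$ gives $E|\xi_i-s|^{-1/2}\le5\eta^{-1/2}$. Write
$R=R_1\xi_n+R_0$, where $R_0$ and $R_1$ do not involve $\xi_n$. Conditioning
on the other variables, we get
$E|R|^{-1/2}\le5\eta^{-1/2}E|R_1|^{-1/2}$. By induction,
$E|R|^{-1/2}\le|\alpha|^{-1/2}(5\eta^{-1/2})^n$. Now use Markov's inequality.
\qed

Let $u_0$ be positive, and fix $(t,x)$. There is $m>0$ such that, for all
large $n$, we have $U(x,2r)\subset D$ and $v\ge m$ on $[t/2,t]\times U(x,r)$.
In the definition of $f_n$, restrict every increment $s_i-s_{i-1}$ to
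$[r^2/4,r^2/2]$. Then $s_n\le t/2$, and (\ref{G-lower}) gives
\begin{equation}
\label{f-lower}
f_n\ge m\,(c_0r^{2-d}/4)^n\quad\mbox{on }U(x,r)^n .
\end{equation}

Choose $h=cK$ so that the number $N$ of atoms in $U(x,r)\times(h,2h]$ has mean
$4n$. Then $P(N<n)\le2^nE[2^{-N}]\le2^{-n}$. On $\{N\ge n\}$, select the $n$
of these atoms whose locations have the smallest first coordinates. Condition
on all of $Y$ except the masses of the selected atoms. These masses are then
independent, with densities bounded by $C/h$.

For $0<\eps<h$, the integral $I_n^{\eps,\infty}(f_n)$ is a polynomial of
degree at most one in each selected mass. The coefficient of their product is
the sum of $f_n$ over the $n!$ orderings of the selected locations. By
(\ref{f-lower}), it is at least $m(cnr^{2-d})^n$. Lemma \ref{lem-anti} and
(\ref{scales}) give
\[
P\big(|I_n^{\eps,\infty}(f_n)|<m(c_*t^an^b)^n\big)\le2^{1-n}
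\]
for a suitable $c_*>0$. This bound passes to the limit $u_n(t,x)$ as
$\eps\to0$, and the Borel--Cantelli lemma yields (\ref{lower}). The remaining
assertions of Theorem \ref{t3} follow because $b$ has the sign of $p-1-2/d$.
\qed

\medskip

We end the section with two observations. First, \cite{mms} also removes the
atoms above a fixed level $K_0$, and this does not affect Theorem \ref{t3}.
Indeed, $I_n^{0,K_0}(f_n)$ is a conditional expectation of $I_n(f_n)$, and the
proof of the lower bound applies as soon as $2h\le K_0$.

Second, let $p(d-2)\ge d$ and let $u_0$ be positive. By (\ref{G-lower}),
$f_1(z)$ is at least a positive multiple of $|z-x|^{2-d}$ near $x$, so
$f_1\notin\mathbf L^p(D)$. A deterministic function can be integrated against
a $p$-stable random measure only if it lies in $\mathbf L^p$
\cite[Chapter 3]{st}. So $u_1$ is undefined.

\section{Uniqueness}
\label{sec-unique}

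The following lemma holds for all $d$ and all $p\in(1,2)$. It completes the
proof of Theorem \ref{t2}.

\begin{lemma}
\label{lem-unique}
If $u$ is a solution of (\ref{eq-diamond}) on $(0,T]$, then $Q_{t,x}$ has
density $u(t,x)$ with respect to $P$, for all $t\le T$ and $x\in D$.
\end{lemma}

\textbf{Proof.} Fix $\eps>0$. For bounded $\mathcal F_\eps$-measurable $F$,
let
\[
\Lambda_{t,x}(F)=E[u(t,x)F]-Q_{t,x}(F).
\]
Then $|\Lambda_{t,x}(F)|\le C\sup|F|$, uniformly in $t\le T$ and $x\in D$. By
(\ref{mild}) and (\ref{weak}),
\[
\Lambda_{t,x}(F)=\int_0^t\!\int_D\!\int_\eps^\infty G(t-s,x,z)\,
\Lambda_{s,z}(\nabla_{z,y}F)\,y\,\nu(dy)\,dz\,ds .
\]
The functional $\nabla_{z,y}F$ is $\mathcal F_\eps$-measurable and bounded by
$2\sup|F|$. By induction on $k$,
\[
|\Lambda_{t,x}(F)|\le C\sup|F|\,\frac{(2\kappa_\eps t)^k}{k!}.
\]
Letting $k\to\infty$ gives $\Lambda_{t,x}(F)=0$. Since $\eps$ was arbitrary
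and test functionals determine measures, the lemma follows. \qed

\appendix

\section{An Estimate for the Occupation Measure}

We show that $H<\infty$ almost surely when $0<\gamma<\min(2,d)$. Choose
$\gamma<\gamma_1<\gamma_2<\min(2,d)$. If $S$ is a cube of side $r$, then for
every $z$,
\[
\int_0^t\bP_z(B_s\in S)ds\le\int_0^t\min\big(1,(r/\sqrt s)^d\big)ds
\le\int_0^t(r/\sqrt s)^{\gamma_2}ds=Cr^{\gamma_2}.
\]
Ordering the times and using the Markov property, we get
\[
\bE_x[\ell(S)^k]\le k!\,(Cr^{\gamma_2})^{k-1}\,\bE_x[\ell(S)].
\]
Sum over the dyadic cubes of side $r=2^{-j}$. By Markov's inequality,
\[
\bP_x\Big(\max_S\ell(S)>r^{\gamma_1}\Big)
\le k!\,C^{k-1}t\,r^{(k-1)\gamma_2-k\gamma_1}.
\]
For a large fixed $k$, this is summable in $j$. So almost surely there is a
finite random constant $C'$ such that $\ell(U(w,r))\le C'r^{\gamma_1}$ for all
$w\in\R^d$ and $r\le1$. Summing over dyadic annuli around $w$, we obtain
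\[
H\le t+C'\sum_{j\ge0}2^{(j+1)\gamma}2^{-j\gamma_1}<\infty .
\]

\end{document}
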